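\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tokl}{\nrightarrow}
\newcommand{\Epi}{\mathcal{E}}
\newcommand{\Mono}{\mathcal{M}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\Reach}{\mathtt{Reach}}
\newcommand{\Hull}{\mathsf{Hull}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\id}{\mathrm{id}}

\title{Automata Minimization in Kleisli Categories:\\ an Exact Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colcombet and Petri\c{s}an obtained Choffrut's minimization theorem for subsequential transducers by constructing a final automaton in a Kleisli category. We determine when the conclusion of their theorem holds, whether or not a final automaton exists.

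We prove three results.
a) For any monad on sets, and any factorization system whose subobjects are monic and which respects size, all languages have minimal automata if and only if certain algebras of languages, called hulls, are projective. The same criterion governs finite automata.
b) Over a finite alphabet with at least two letters, transducers with outputs in an arbitrary monoid $M$ can always be minimized if and only if $M^\omega$ is a projective $M$-set. For some monoids this holds although no final transducer exists.
c) Minimal transducers always exist and are unique if and only if $M$ is left-cancellative, nonempty countable subsets have left gcds, and coprime countable subsets cancel on the right. For subsequential functions, ``countable'' becomes ``rational''. No noetherian hypothesis is needed.
\end{abstract}

\section{Introduction}

In the functorial theory of Colcombet and Petri\c{s}an~\cite{CP}, an automaton is \emph{minimal} if it divides every automaton for the same language, that is, if it is a quotient of a subautomaton of each of them. Such an automaton exists as soon as there are an initial automaton, a final automaton and a factorization system. The main theorem of~\cite{CP} supplies these three ingredients for the Kleisli category of the monad $X\mapsto B^*\times X+1$, and so recovers Choffrut's minimal transducer~\cite{Choffrut}.

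The ingredients are sufficient, but the definition of minimality mentions no final automaton. We therefore ask for which monads the theorem itself is true. The answer is a projectivity condition (Theorem~\ref{thm:monad}). A final automaton forces the algebra of all languages to be free. Minimal automata require exactly that certain subalgebras of it be retracts of free algebras. The main difficulty is necessity: division provides morphisms that need not be unique, and from these we have to assemble a homomorphic section.

We then treat the monads $X\mapsto M\times X+1$ for an arbitrary monoid $M$. Here the criterion says that Choffrut's operations of longest common prefix and reduction have analogues satisfying three identities (Theorem~\ref{thm:monoid}). Requiring the minimal transducer to be unique turns this into elementary conditions on $M$, both for all functions and for subsequential ones (Theorem~\ref{thm:gcd}). Section~\ref{sec:examples} gives a monoid with minimal transducers but no final one. It also gives a monoid for which minimization among finite transducers works, while minimization among all transducers fails for a subsequential function.

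\subparagraph*{Related work.}
The closest work is that of Aristote~\cite{Aristote}, who extends the construction of~\cite{CP} from $B^*$ to other monoids. He characterizes the existence of the powers in the Kleisli category that produce final transducers. For right-noetherian monoids he expresses this by cancellation and gcd conditions. Conditions (G1)--(G3) below are essentially his, and their sufficiency in Theorem~\ref{thm:gcd}(i) should be credited to him. His conditions are necessary for the construction of~\cite{CP} to apply. We derive necessary conditions from minimality alone, for every monoid, and Example~\ref{ex:nofinal} shows that the two questions have different answers.

Minimization of finite transducers over various weight structures was studied by Mohri~\cite{Mohri}, Eisner~\cite{Eisner} and Gerdjikov~\cite{G1,G2}. Gerdjikov gives five sufficient axioms and relates them to infima of rational subsets. Proposition~\ref{prop:lcm} keeps three of his axioms and replaces the other two by a necessary and sufficient condition.

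Bianchini and Puppis~\cite{BP} recently gave sufficient and necessary conditions for the existence of minimal streaming transducers, a register model that includes sequential transducers. Their minimal objects are also defined as subquotients. Their criteria concern the data structure of a machine with deterministic control, whereas Theorem~\ref{thm:monad} ranges over monads and factorization systems. Finally, projectivity of powers of a monoid has been studied for its own sake in semigroup theory~\cite{BF}.

\section{Automata in a Kleisli category}

This section recalls the setting of~\cite{CP} and fixes our assumptions. Throughout, $A$ is an alphabet with at least two letters, $\kappa=|A^*|$, and $T$ is a monad on $\mathsf{Set}$.

\subsection{Automata and their behaviours}

A map from a set $X$ to a $T$-algebra is identified with its homomorphic extension to $TX$. In particular, an arrow $X\tokl Y$ of the Kleisli category $\Kl(T)$ is a homomorphism $TX\to TY$. Coproducts in $\Kl(T)$ are disjoint unions. An algebra is \emph{projective} if every surjective homomorphism onto it has a homomorphic section; equivalently, it is a retract of a free algebra.

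A \emph{language} is an element of the algebra $\Omega=(T1)^{A^*}$. For a word $u$, the derivative $(u^{-1}L)(w)=L(uw)$ is an endomorphism of $\Omega$. An \emph{automaton} consists of a set of states $Q$, an element $\iota\in TQ$, arrows $\delta_a\colon Q\tokl Q$ for $a\in A$, and an arrow $t\colon Q\tokl 1$. These are the $(\Kl(T),1,1)$-automata of~\cite{CP}. We use the same letter for an automaton and its set of states.

Put $\delta_{a_1\cdots a_n}=\delta_{a_n}\cdots\delta_{a_1}$. The \emph{behaviour map} is the homomorphism
\[
\beta\colon TQ\to\Omega,\qquad \beta(x)(w)=t\,\delta_w(x).
\]
It satisfies $\beta\delta_a=a^{-1}\beta$. Its values are the \emph{behaviours} of the automaton, and the automaton \emph{accepts} $\beta(\iota)$. A \emph{morphism} is a Kleisli arrow between the state sets that commutes with $\iota$, the $\delta_a$ and $t$. Morphisms commute with $\beta$.

Every language has an initial automaton, with state set $A^*$. If it has a final automaton $Q$, then $\beta\colon TQ\to\Omega$ is an isomorphism. Indeed, the Kleisli adjunction lifts to automata and its right adjoint preserves final objects~\cite[Sections~3.1 and~4.4]{CP}.

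\subsection{Division}

Fix a factorization system $(\Epi,\Mono)$ on $\Kl(T)$, and assume:
\begin{quote}
(M) Every arrow in $\Mono$ is a monomorphism.
\end{quote}
Some such restriction is needed for minimality to have content: if $\Mono$ contains all arrows, the initial automaton is always minimal. As in any factorization system, $\Epi$ is closed under composition and coproducts. Moreover,
\begin{equation}\label{eq:cancel}
gf\in\Epi\quad\Longrightarrow\quad g\in\Epi .
\end{equation}
To see this, factor $g=me$. The diagonal property for $gf$ and $m$ gives a section of $m$, so $m$ is invertible by (M).

The factorization system lifts to the category of automata for a given language~\cite[Section~2.2]{CP}. An automaton $Z$ \emph{divides} $Y$ if there are morphisms $Y'\to Y$ in $\Mono$ and $Y'\to Z$ in $\Epi$. It is \emph{minimal} if it divides all automata for its language. Factorizing the morphism from the initial automaton to $Y$ defines the subautomaton $\Reach(Y)$. We call $Y$ \emph{reachable} if that morphism is in $\Epi$.

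\begin{lemma}\label{lem:reach}
Let $R,Y,Z$ accept the same language, with $R$ reachable.
\begin{enumerate}
\item[(i)] Every morphism $R\to Z$ factors through a morphism $R\to\Reach(Z)$ in $\Epi$.
\item[(ii)] If $Z$ divides $R$, there is a morphism $R\to Z$ in $\Epi$. In particular, minimal automata are reachable.
\item[(iii)] If there is a morphism $\Reach(Y)\to Z$, then $\Reach(Z)$ divides $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The diagonal property gives the morphism in (i), and it is in $\Epi$ by~\eqref{eq:cancel}. For (ii), a morphism $Y'\to R$ in $\Mono$ is also in $\Epi$ by~\eqref{eq:cancel}, hence invertible. The last claim of (ii) follows by taking $R$ initial. Part (iii) follows from (i).
\end{proof}

\subsection{Small automata}

We treat two settings at once. In the \emph{unrestricted setting}, ``small'' means of cardinality at most $\kappa$. In the \emph{finite setting}, it means finite. We assume that the factorization system respects size:
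\begin{quote}
(S) Every $\Epi$-quotient of a small set is small. In the finite setting, every $\Mono$-subobject of a finite set is finite as well.
\end{quote}
In both settings, $\Reach(Y)$ is small whenever $Y$ is.

Let $P\subseteq\Omega$ be the set of languages accepted by small automata. It contains all behaviours of small automata and is closed under derivatives. Call $L\in P$ \emph{minimizable} if some small automaton for $L$ divides every small automaton for $L$.

In the unrestricted setting, $P=\Omega$ and all reachable automata are small. So ``minimizable'' then means exactly ``has a minimal automaton'', as in~\cite{CP}. In the finite setting it is the property established by Choffrut.

\begin{lemma}\label{lem:sum}
Let $R$ be small and let $o\colon R\to P$ be a map. There are a small set $Y_0$, equipped with arrows $\delta_a$ and $t$, and an arrow $j\colon R\tokl Y_0$ with $\beta j=o$. In particular $o(TR)\subseteq P$.
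\end{lemma}
\begin{proof}
For each $r\in R$ choose a small automaton accepting $o(r)$. Let $Y_0$ be their disjoint union, and let $j(r)$ be the initial element of the $r$-th one.
\end{proof}

\section{Minimization for an arbitrary monad}

We first state the criterion. The following three subsections prove it, and the last one illustrates it.

\begin{definition}
A \emph{family} is a map $f\colon I\to P$ with $I$ small. A \emph{lift} of $f$ is a triple $(Q,e,o)$, where $e\colon I\tokl Q$ is in $\Epi$ and $o\colon TQ\to\Omega$ is a homomorphism with values in $P$ such that $oe=f$. The \emph{hull} of $f$ is
\[
\Hull(f)=\bigcup\{\,o(TQ)\mid (Q,e,o)\text{ is a lift of }f\,\}\subseteq P .
\]
\end{definition}

The set $Q$ in a lift is small by (S), and $(I,\id,f)$ is always a lift. In the unrestricted setting these notions involve no automata: they depend only on the algebra $(T1)^\kappa$ and the class $\Epi$. For Choffrut's transducers, the hull consists of the functions obtained from the $f(i)$ by removing a common prefix of the outputs and then adding any prefix, together with the empty function.

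\begin{theorem}\label{thm:monad}
Let $T$ be a monad on $\mathsf{Set}$, with a factorization system on $\Kl(T)$ satisfying \textup{(M)} and \textup{(S)}. In either setting, the following are equivalent.
\begin{enumerate}
\item[(a)] Every language in $P$ is minimizable.
\item[(b)] The hull of every family is a projective subalgebra of $\Omega$.
\end{enumerate}
\end{theorem}

\subsection{Universal lifts}

A lift $(Q,e,o)$ of $f$ is \emph{universal} if for every lift $(R,e',o')$ of $f$ there is an arrow $h\colon R\tokl Q$ with $he'=e$ and $oh=o'$. We do not require $h$ to be unique. For a universal lift, $\Hull(f)=o(TQ)$.

\begin{lemma}\label{lem:universal}
Each of \textup{(a)} and \textup{(b)} implies that every family has a universal lift.
\end{lemma}
\begin{proof}
Let $f\colon I\to P$ be a family. If $\emptyset\tokl Q$ is in $\Epi$, so are arbitrarily large coproducts of this arrow, and (S) forces $Q=\emptyset$. The empty family thus has a single lift, and we may assume $I\ne\emptyset$.

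It suffices to find an arrow $z\colon I\tokl W$ and a homomorphism $\omega\colon TW\to\Omega$ with values in $P$ such that
\begin{equation}\label{eq:weak}
\text{every lift }(R,e',o')\text{ admits }g\colon R\tokl W\text{ with }ge'=z\text{ and }\omega g=o'.
\end{equation}
Indeed, the lift $(I,\id,f)$ then shows that $\omega z=f$. Factor $z=me$ through a set $Q$, so that $(Q,e,\omega m)$ is a lift. For $g$ as in~\eqref{eq:weak}, the diagonal property gives $h$ with $he'=e$ and $mh=g$. Hence this lift is universal.

\emph{Assume (b).} Choose a surjective homomorphism $\omega\colon TW\to\Hull(f)$ with a section $s$. Then~\eqref{eq:weak} holds with $z=sf$ and $g=so'$.

\emph{Assume (a).} We encode $f$ in a single language. Fix $b\in A$ and put $C=A\setminus\{b\}$. Choose $i_0\in I$ and maps $i\mapsto i\cdot c$ on $I$, for $c\in C$, such that every $i\in I$ equals $i_0\cdot u_i$ for some $u_i\in C^*$. For countable $I$, a cycle or a path will do. For uncountable $I$ we have $|I|\le|C|$, and we let $i_0\cdot c$ range over $I$. Define
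\[
L(u)=f(i_0\cdot u)(\varepsilon),\qquad L(ubw)=f(i_0\cdot u)(w)\qquad(u\in C^*,\ w\in A^*).
\]

Given a lift $(R,e',o')$, take $j\colon R\tokl Y_0$ with $\beta j=o'$ from Lemma~\ref{lem:sum}. Extend $Y_0$ to a small automaton $Y$ on $I+Y_0$, with initial state $i_0$, by setting
\[
\delta_c(i)=i\cdot c\quad(c\in C),\qquad \delta_b(i)=je'(i),\qquad t(i)=f(i)(\varepsilon).
\]
It accepts $L$, because $\beta je'=f$. In particular $L\in P$. Let $W$ be a small automaton dividing all small automata for $L$. Let $\omega$ be its behaviour map, and let $z(i)=\delta_{u_ib}(\iota)$, computed in $W$. These data do not depend on the lift.

Let $m\colon\Reach(Y)\to Y$ be the canonical morphism, and let $r(i)=\delta_{u_ib}(\iota)$, computed in $\Reach(Y)$. Then $mr=je'$, where $j$ is now viewed as an arrow into $Y$. Since $e'\in\Epi$, there is $d\colon R\tokl\Reach(Y)$ with $de'=r$ and $md=j$. By Lemma~\ref{lem:reach}(ii) there is a morphism $k\colon\Reach(Y)\to W$. The arrow $g=kd$ satisfies
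\[
ge'=kr=z,\qquad \omega g=\beta d=\beta md=\beta j=o',
\]
which is~\eqref{eq:weak}.
\end{proof}

\subsection{Hulls are projective}

The next lemma, together with Lemma~\ref{lem:universal}, proves that (a) implies (b).

\begin{lemma}\label{lem:projective}
If every family has a universal lift, then every hull is a projective subalgebra of $\Omega$.
\end{lemma}
\begin{proof}
Let $(Q,e,o)$ be a universal lift of $f$, so that $S=\Hull(f)=o(TQ)$ is a subalgebra. The restriction $f'$ of $o$ to $Q$ is again a family. Let $(Q',\pi,o')$ be a universal lift of $f'$, so that $o'\pi=o$. Then $(Q',\pi e,o')$ is a lift of $f$. Hence there is $r\colon Q'\tokl Q$ with $or=o'$.

We claim that $o(x)=o(y)$ implies $\pi(x)=\pi(y)$, for all $x,y\in TQ$. Extend $f'$ to a family $f''$ on $Q+1$ whose additional value is $o(x)$. Let $(Q'',[\pi'',z],o'')$ be a universal lift of $f''$, where $\pi''\colon Q\tokl Q''$ and $z\in TQ''$.

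By~\eqref{eq:cancel}, both $(Q,[\id,x],o)$ and $(Q,[\id,y],o)$ are lifts of $f''$. The first one gives $h$ with $h[\id,x]=[\pi'',z]$. This forces $h=\pi''$ and $\pi''(x)=z$. The second one gives $\pi''(y)=z$ in the same way.

Moreover $\pi''[\id,x]\in\Epi$, so $\pi''\in\Epi$ by~\eqref{eq:cancel}. Thus $(Q'',\pi'',o'')$ is a lift of $f'$, and $\pi=k\pi''$ for some $k$. Therefore $\pi(x)=k(z)=\pi(y)$, as claimed.

By the claim, $\pi=\sigma o$ for a homomorphism $\sigma\colon S\to TQ'$. Now $or\sigma o=o'\pi=o$. Since $o$ maps onto $S$, the homomorphism $r\sigma$ is a section of $o\colon TQ\to S$.
\end{proof}

\subsection{From projective hulls back to automata}

\begin{lemma}\label{lem:monotone}
Assume that every family has a universal lift. If a family $g\colon J\to P$ has its values in $\Hull(f)$, then $\Hull(g)\subseteq\Hull(f)$.
\end{lemma}
\begin{proof}
Let $(Q,e,o)$ and $(Q',e',o')$ be universal lifts of $f\colon I\to P$ and of $[f,g]$ respectively. Choose $x\colon J\tokl Q$ with $ox=g$. By~\eqref{eq:cancel}, $(Q,[e,x],o)$ is a lift of $[f,g]$. So there is $h$ with $h[e,x]=e'$ and $o'h=o$, and $h\in\Epi$ by~\eqref{eq:cancel}. Hence $(Q',he,o')$ is a lift of $f$, which shows that $\Hull([f,g])\subseteq\Hull(f)$.

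On the other hand, a lift $(R,e'',o'')$ of $g$ yields the lift $(I+R,\id+e'',[f,o''])$ of $[f,g]$. So $\Hull(g)\subseteq\Hull([f,g])$.
\end{proof}

\begin{lemma}\label{lem:automaton}
Let $S\subseteq\Omega$ be a projective subalgebra that contains $L$ and is closed under derivatives. Let $o\colon TQ\to S$ be a surjective homomorphism. Then $Q$ carries an automaton for $L$ with behaviour map $o$, which receives a morphism from every automaton for $L$ whose behaviours lie in $S$.
\end{lemma}
\begin{proof}
Choose a section $s$ of $o$. Put $\iota=s(L)$, $\delta_a=s\,a^{-1}o$ and $t(x)=o(x)(\varepsilon)$. Since $o\delta_a=a^{-1}o$, the behaviour map is $o$.

Consider another automaton for $L$, whose behaviour map $\beta'$ has values in $S$. Then $s\beta'$ preserves $\iota$ and $t$, and $\delta_as\beta'=s\,a^{-1}\beta'=s\beta'\delta'_a$. So $s\beta'$ is a morphism.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
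Universal lifts exist by Lemma~\ref{lem:universal}. Let $L\in P$, and fix a small reachable automaton $X$ for $L$. Let $f$ be the family of behaviours of its states. Let $(Q,e,o)$ be a universal lift of $f$, and put $S=\Hull(f)=o(TQ)$. Then $S$ contains $\beta(TX)$, and in particular $L$.

The family $a^{-1}f$ has its values in $\beta(TX)\subseteq S$, and $(Q,e,a^{-1}o)$ is a lift of it. Lemma~\ref{lem:monotone} gives
\[
a^{-1}S\subseteq\Hull(a^{-1}f)\subseteq S .
\]
So Lemma~\ref{lem:automaton} applies and yields a small automaton $Z$ on $Q$.

We show that the behaviours of any small reachable automaton $R$ for $L$ lie in $S$. Repeat the above construction with the family of behaviours of the states of both $X$ and $R$. It yields a small automaton $Z'$ that receives morphisms from $X$ and from $R$. By Lemma~\ref{lem:reach}(i), both factor through $\Reach(Z')$, the first one by some $h\in\Epi$. Then $(\Reach(Z'),h,\beta)$ is a lift of $f$. Hence the behaviours of $\Reach(Z')$ lie in $S$, and so do those of $R$.

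Consequently, for every small automaton $Y$ for $L$ there is a morphism $\Reach(Y)\to Z$. By Lemma~\ref{lem:reach}(iii), the small automaton $\Reach(Z)$ divides $Y$.
\end{proof}

This completes the proof of Theorem~\ref{thm:monad}.

\subsection{Two illustrations}

\begin{example}[Integer weights]
Let $T$ be the free abelian group monad, with surjective and injective homomorphisms as factorization system, and let $A$ be finite. The hull of a family is the subgroup it generates. Countable subgroups of $\mathbb Z^\omega$ are free, while $\mathbb Z^\omega$ is not~\cite{Specker}. So every language has a minimal automaton, and none has a final one. In particular, the hulls in Theorem~\ref{thm:monad} cannot be replaced by $\Omega$.
\end{example}

\begin{example}[Nondeterminism]
Let $T$ be the finite powerset monad, in the finite setting. Then (a) fails for \emph{every} factorization system satisfying (M) and (S).

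To see this, define $e\colon\{1,2\}\tokl\{1,2\}$ by $e(1)=\{1\}$ and $e(2)=\{1,2\}$. Its image has three of the four subsets of $\{1,2\}$. The $\Mono$-part of $e$ is an injective homomorphism from a free algebra, so it is bijective, and $e\in\Epi$. Taking $o(1)=A^*$ and $o(2)=K$ shows that the hull of the family $(A^*,A^*)$ contains every regular language $K$. A universal lift would make this hull finite, so Lemma~\ref{lem:universal} rules out (a).
\end{example}

\section{Choffrut's theorem for an arbitrary monoid}

We now fix a monoid $M$ and take $TX=M\times X+\{\bot\}$. We first translate Theorem~\ref{thm:monad}, and then study uniqueness and the finite setting.

\subsection{Existence of minimal transducers}

Automata for this monad are \emph{transducers} with outputs in $M$. The $T$-algebras are the left $M$-sets with a distinguished fixed point $\bot$. Languages are partial functions $A^*\rightharpoonup M$, on which $M$ acts by $(mf)(w)=m\,f(w)$, and $\bot$ is the empty function. A language accepted by a finite transducer is called \emph{subsequential}.

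We use the factorization system of~\cite{CP}, with invertible outputs allowed in $\Mono$ as in~\cite{Aristote}. An arrow $e\colon X\tokl Y$ is in $\Epi$ if every $y\in Y$ occurs in some value $e(x)=(u,y)$. An arrow $m$ is in $\Mono$ if $m(x)=(\chi_x,y_x)$ for all $x$, where each $\chi_x$ is invertible and $x\mapsto y_x$ is injective.

Every arrow factors through the set of elements that occur in its values. For the diagonal property, suppose $mf=ge$. If $g(y)=(v,w)$, then $w$ occurs in a value of $ge$, so $m(z)=(\chi,w)$ for a unique $z$. Put $d(y)=(v\chi^{-1},z)$ in this case, and $d(y)=\bot$ otherwise. Then $md=g$. Since $m$ is monic, $de=f$ and $d$ is unique.

Assumptions (M) and (S) clearly hold in both settings. Also, $\Reach$ is the accessible part, and a divisor of a transducer has no more states than that transducer.

The set $P^\circ=P\setminus\{\bot\}$ is a left $M$-set. An $M$-set is projective if it is a retract of one of the form $M\times X$. For an $M$-subset $H\subseteq P^\circ$, the algebra $H\cup\{\bot\}$ is projective exactly when the $M$-set $H$ is.

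\begin{theorem}\label{thm:monoid}
For every monoid $M$, and in either setting, the following are equivalent.
\begin{enumerate}
\item[(a)] Every language in $P$ is minimizable.
\item[(b)] $P^\circ$ is a projective $M$-set.
\item[(c)] There are maps $\lcp\colon P^\circ\to M$ and $\red\colon P^\circ\to P^\circ$ such that, for all $f\in P^\circ$ and $m\in M$,
\[
f=\lcp(f)\,\red(f),\qquad \lcp(mf)=m\,\lcp(f),\qquad \red(mf)=\red(f).
\]
\end{enumerate}
In particular, every partial function $A^*\rightharpoonup M$ has a minimal transducer if and only if $M^\kappa$ is a projective $M$-set.
\end{theorem}
\begin{proof}
A pair as in (c) is the same as an equivariant section of the action $M\times P^\circ\to P^\circ$. So (b) and (c) are equivalent.

For $g\in P^\circ$, put
\[
H_g=\{mK\mid m\in M,\ K\in P^\circ,\ g\in MK\}.
\]
In a lift of a family $f$, every $q\in Q$ satisfies $f(i)=p\,o(q)$ for some $i$ and $p$. Conversely, any equation $f(i)=pK$ with $K\in P$ gives a lift: modify $(I,\id,f)$ at the index $i$. Hence
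\[
\Hull(f)=\{\bot\}\cup\bigcup_{f(i)\ne\bot}H_{f(i)} .
\]

Assume (a). Each $H_g$ is projective by Theorem~\ref{thm:monad}. The relation $g'\in H_g$ is reflexive and symmetric by definition. It is transitive by Lemmas~\ref{lem:universal} and~\ref{lem:monotone}. So the $H_g$ partition $P^\circ$, which is therefore a disjoint union of projective $M$-sets. This gives (b).

Assume (c). The identities show that $H_g=\{g'\mid\red(g')=\red(g)\}$ and that $\red(g)\in H_g$. Hence the section $(\lcp,\red)$ restricts to any union of sets $H_g$. All hulls are thus projective, and Theorem~\ref{thm:monad} gives (a).

In the unrestricted setting, $P^\circ$ is the disjoint union of the $M$-sets $M^D$ for $\emptyset\ne D\subseteq A^*$. Each of them is a retract of $M^\kappa$, and one of them is $M^\kappa$. This proves the last assertion.
\end{proof}

We can also ask for a subsequential language to have a transducer that is minimal among \emph{all} transducers, finite or not. This requires exactly one more condition.

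\begin{proposition}\label{prop:mixed}
Let $P$ be the set of subsequential languages. Every language in $P$ has a minimal transducer if and only if $P^\circ$ is projective and $P$ is closed under division, meaning that $mK\in P$ implies $K\in P$ for all $m\in M$ and $K\in\Omega$.
\end{proposition}
\begin{proof}
Suppose minimal transducers exist. They divide finite transducers, so they are finite, and $P^\circ$ is projective by Theorem~\ref{thm:monoid}.

Let $mK\in P$. Consider the transducer on $A^*$ with $\iota=(m,\varepsilon)$, $\delta_a(w)=(1,wa)$ and $t(w)=K(w)$. It is reachable and accepts $mK$, so it has a morphism to a finite transducer. Its state $\varepsilon$ has behaviour $K$, whence $K\in P$.

Conversely, assume the two conditions and let $L\in P$. Every state $q$ of a reachable transducer for $L$ satisfies $u^{-1}L=m\,\beta(q)$ for some $u$ and $m$. So $\beta(q)\in P$. Apply Lemma~\ref{lem:automaton} with $S=P$, and then Lemma~\ref{lem:reach}(iii).
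\end{proof}

\subsection{Uniqueness and greatest common divisors}

Write $x\preceq y$, and call $x$ a left divisor of $y$, if $y\in xM$. A \emph{left gcd} of a nonempty set $K\subseteq M$ is a greatest lower bound for $\preceq$. The set $K$ is \emph{coprime} if $1$ is a left gcd of it. For a class $\mathcal K$ of nonempty subsets of $M$, consider the following conditions.
\begin{itemize}
\item[(G1)] $M$ is left-cancellative.
\item[(G2)] Every $K\in\mathcal K$ has a left gcd.
\item[(G3)] If $K\in\mathcal K$ is coprime and $pk=p'k$ for all $k\in K$, then $p=p'$.
\end{itemize}

\begin{theorem}\label{thm:gcd}
Let $M$ be any monoid.
\begin{enumerate}
\item[(i)] Every language has a minimal transducer, unique up to isomorphism, if and only if \textup{(G1)--(G3)} hold for the nonempty subsets of cardinality at most $\kappa$.
\item[(ii)] Let $A$ be finite. Every subsequential language has a minimal transducer, unique up to isomorphism, if and only if \textup{(G1)--(G3)} hold for the nonempty rational subsets.
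\end{enumerate}
In both cases, existence alone implies \textup{(G2)} and \textup{(G3)}. It also implies \textup{(G1)}, unless $M$ has elements with $pq=1\neq qp$.
\end{theorem}

We isolate the step that produces cancellation.

\begin{lemma}\label{lem:cancel}
Assume condition \textup{(c)} of Theorem~\ref{thm:monoid}, in either setting. If $pq=1$ implies $qp=1$ in $M$, then $M$ is left-cancellative.
\end{lemma}
\begin{proof}
Let $mx=my$, and fix $b\in A$. Let $f$ and $g$ have domain $\{\varepsilon,b\}$, with $f(\varepsilon)=g(\varepsilon)=1$, $f(b)=x$ and $g(b)=y$. Both are subsequential, and $mf=mg$. So $\red(f)=\red(g)$; call this function $k$. Then $\lcp(f)k(\varepsilon)=1=\lcp(g)k(\varepsilon)$. By assumption $k(\varepsilon)$ is invertible, so $\lcp(f)=\lcp(g)$ and $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
Let $P$ be the set of all languages in case (i), and of subsequential languages in case (ii). In both cases, $\mathcal K$ is the class of images of members of $P^\circ$. This is clear in case (i). In case (ii), the image of a finite transducer is rational. Conversely, a rational set has the form $\varphi(W)$, with $W$ a regular language over a finite alphabet and $\varphi$ a monoid morphism. Encoding that alphabet by words of equal length over $A$ exhibits $\varphi(W)$ as the image of a subsequential function.

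\emph{Necessity.} Assume that minimal transducers exist. By Theorem~\ref{thm:monoid} and Proposition~\ref{prop:mixed}, we have maps $\lcp$ and $\red$ on $P^\circ$, and $P$ is closed under division.

Let $f\in P^\circ$. If $p$ is a left divisor of all values of $f$, then $f=pK$ for some $K\in P^\circ$, and so $\lcp(f)=p\,\lcp(K)$. Thus $\lcp(f)$ is a left gcd of the image of $f$, which proves (G2). If this image is coprime, then $\lcp(f)$ has a right inverse. As $pf=p'f$ implies $p\,\lcp(f)=p'\,\lcp(f)$, we obtain (G3). By Lemma~\ref{lem:cancel}, either (G1) holds or there are $p,q$ with $pq=1\neq qp$.

In the second case uniqueness fails. Let $L$ have domain $\{\varepsilon\}$ and value $1$. For $xy=1$, let $Z_{x,y}$ be the one-state transducer for $L$ with initial output $x$, final output $y$ and no transitions. Every reachable transducer for $L$ has its behaviours in the free algebra $ML\cup\{\bot\}$. By Lemma~\ref{lem:automaton}, it has a morphism to $Z_{1,1}$. There is exactly one morphism $Z_{1,1}\to Z_{p,q}$, and its output is $p$. Both transducers are therefore minimal, by Lemma~\ref{lem:reach}(iii). They are not isomorphic, since $p$ is not invertible.

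\emph{Sufficiency.} Assume (G1)--(G3). By (G1), right invertible elements are invertible. Call a function $k\ne\bot$ \emph{reduced} if its image is coprime. Let $f\in P^\circ$, let $g$ be a left gcd of its image, and write $f=gk$. By (G1), $k$ is reduced. If also $f=g'k'$ with $k'$ reduced, then $g=g'd$ for some $d$. Hence $k'=dk$, and $d$ is invertible. So $g'$ is a left gcd too, and $k$ is unique up to an invertible left factor.

We check that $k\in P$, which needs proof only in case (ii). This is the usual pushing of outputs. Take a finite transducer for $f$, and delete the states with behaviour $\bot$. Write $\beta(q)=g_qk_q$ with $k_q$ reduced. If $\delta_a(q)=(w,q')$, then
\[
g_q\,(a^{-1}k_q)=wg_{q'}\,k_{q'} .
\]
This function lies in $P^\circ$, and $wg_{q'}$ is a left gcd of its image by the previous paragraph. Hence $wg_{q'}=g_qr$ for some $r$, and $a^{-1}k_q=rk_{q'}$. If $\delta_a(q)=\bot$, then $a^{-1}k_q=\bot$. The $k_q$ are thus the behaviours of the states of a finite transducer. Up to an invertible factor, $k$ is one of them.

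It follows that $P$ is closed under division: if $f=mK$, then $g=md$ for some $d$, and $K=dk$.

Now choose one representative in each orbit of reduced members of $P^\circ$ under the group of invertible elements. Let $\red(f)$ be the representative of $k$. Let $\lcp(f)$ be the element with $f=\lcp(f)\red(f)$, which is unique by (G3). The equation $mf=(m\,\lcp(f))\red(f)$ gives the remaining identities of Theorem~\ref{thm:monoid}(c). Minimal transducers therefore exist, by that theorem and Proposition~\ref{prop:mixed}.

Finally, there is at most one morphism $h$ from a reachable transducer to any other transducer. Indeed, if $\delta_u(\iota)=(m,q)$, then $m\,h(q)$ is prescribed, and this determines $h(q)$ by (G1). Two minimal transducers are reachable and have morphisms in both directions, so they are isomorphic.
\end{proof}

\begin{corollary}
Let $A$ be finite. Consider the statements:
\begin{enumerate}
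\item[(1)] every subsequential language is minimizable in the finite setting;
\item[(2)] every subsequential language has a minimal transducer;
\item[(3)] every language has a minimal transducer.
\end{enumerate}
For finite $M$, each of them holds exactly when $M$ is a group. For commutative $M$, each of \textup{(1)} and \textup{(2)} holds exactly when $M$ is cancellative and any two elements have a gcd. For commutative $M$, statement \textup{(3)} holds exactly when $M$ is cancellative and every nonempty countable subset has a gcd.
\end{corollary}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1). For finite or commutative $M$, statement (1) implies left cancellation by Lemma~\ref{lem:cancel}. A finite left-cancellative monoid is a group, and groups satisfy (G1)--(G3) for all nonempty subsets.

Statement (1) also gives gcds of pairs. Indeed, all functions with finite domain are subsequential, so the proof of (G2) applies to them. Conversely, let $M$ be commutative. Deleting loops from runs shows that a rational set has a finite subset of which each of its elements is a multiple. So gcds of pairs give gcds of rational sets. Cancellation gives (G1) and (G3), and Theorem~\ref{thm:gcd} concludes.
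\end{proof}

\subsection{Minimality among finite transducers}

In the finite setting, Theorem~\ref{thm:monoid} is exact for every monoid, but it refers to the $M$-set of subsequential functions. We now turn it into a first-order condition for the monoids that Gerdjikov calls \emph{mge monoids}. These are the cancellative monoids in which any two elements with an upper bound for $\preceq$ have a least upper bound.

To a finite transducer with no state of behaviour $\bot$, associate the following system in unknowns $x_q\in M$:
\begin{equation}\label{eq:system}
x_q\preceq t(q)\ \text{ if }t(q)\ne\bot,\qquad\qquad x_q\preceq w\,x_{q'}\ \text{ if }\delta_a(q)=(w,q').
\end{equation}

\begin{proposition}\label{prop:lcm}
Let $A$ be finite and let $M$ be an mge monoid. Every subsequential language is minimizable in the finite setting if and only if every system~\eqref{eq:system} has a greatest solution.
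\end{proposition}
\begin{proof}
Given a solution, write $t(q)=x_qt'(q)$ and $wx_{q'}=x_qw'$. The outputs $t'(q)$ and $w'$ define a finite transducer whose behaviour map $\beta'$ satisfies
\begin{equation}\label{eq:push}
\beta(q)=x_q\,\beta'(q).
\end{equation}

Assume condition (c) of Theorem~\ref{thm:monoid}, and put $g_q=\lcp(\beta(q))$. Then $g_q\preceq t(q)$ whenever $t(q)$ is defined. Applying $\lcp$ to $w\,\beta(q')=g_q\,a^{-1}\red(\beta(q))$ gives $g_q\preceq wg_{q'}$. So $(g_q)$ is a solution. Applying $\lcp$ to~\eqref{eq:push} shows that it is the greatest one.

Conversely, assume that greatest solutions exist. It suffices to show that, for each $f\in P^\circ$, the set $\{p\mid f\in pP^\circ\}$ has a greatest element. Indeed, call $k\in P^\circ$ reduced if $k\in pP^\circ$ holds only for invertible $p$. As in the proof of Theorem~\ref{thm:gcd}, each $f$ is then a multiple of a reduced function that is unique up to an invertible factor. Choosing representatives defines $\red$, and right cancellation determines $\lcp$.

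Let $X$ be a finite transducer for $f$ whose states are all accessible and have behaviour different from $\bot$. Let $\iota=(i,q_0)$, and let $(g_q)$ be the greatest solution for $X$. By~\eqref{eq:push}, $f\in ig_{q_0}P^\circ$. Suppose that $f\in pP^\circ$. We show that $p\preceq ig_{q_0}$.

There is a finite transducer $Y$ for $f$ whose initial output lies in $pM$. For each word $u$ with $u^{-1}f\ne\bot$, write $\delta_u(\iota)=(x_u,q_u)$ in $X$ and $\delta_u(\iota)=(y_u,r_u)$ in $Y$. Since $x_u\beta(q_u)=y_u\beta(r_u)\ne\bot$, the elements $x_u$ and $y_u$ have a least upper bound $x_uc_u=y_ud_u$. For each $v$ in the domain of $\beta(q_u)$, left cancellation gives an element $z$ with
\[
\beta(q_u)(v)=c_uz,\qquad \beta(r_u)(v)=d_uz .
\]
Suppose that $(q_{u'},r_{u'})=(q_u,r_u)$. Then $x_{u'}c_uz=y_{u'}d_uz$. Cancelling $z$ shows that $c_{u'}\preceq c_u$, and by symmetry $c_u\preceq c_{u'}$. (This step is Gerdjikov's lemma on equalisers~\cite{G2}.)

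So for each $q$, the elements $c_u$ with $q_u=q$ fall into finitely many classes for $\preceq$. They are bounded by every value of $\beta(q)$. Let $h_q$ be their least upper bound. Then $h_q\preceq t(q)$ whenever $t(q)$ is defined.

If $q_u=q$ and $\delta_a(q)=(w,q')$, then $x_uwc_{ua}$ is an upper bound of $x_u$ and $y_u$. Hence $c_u\preceq wc_{ua}\preceq wh_{q'}$, and so $h_q\preceq wh_{q'}$. Thus $(h_q)$ is a solution, and
\[
p\preceq y_\varepsilon\preceq ic_\varepsilon\preceq ih_{q_0}\preceq ig_{q_0}. \qedhere
\]
\end{proof}

\section{Two separating monoids}\label{sec:examples}

In this section $A$ is finite. The first example shows that Theorem~\ref{thm:monoid} covers monoids to which the construction of~\cite{CP,Aristote} does not apply.

\begin{example}[Minimal transducers without a final one]\label{ex:nofinal}
Let $X$ be a set with an equivalence relation that has exactly one class of each finite size $n\ge1$, and no other class. Call a map a homomorphism if it sends equivalent elements to equivalent elements. Let $M$ be the monoid of homomorphisms $X\to X$, with product $mm'=m\circ m'$. Let $Y$ be the disjoint union of $\omega$ copies of $X$. Then $M^\omega$ is the set of homomorphisms $Y\to X$, on which $M$ acts by composition.

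Embed the classes of $Y$ into distinct classes of $X$. This gives a homomorphism $j\colon Y\to X$. It has a retraction $r\colon X\to Y$: retract each class that meets $j(Y)$ onto the class embedded in it, and send the other classes to a point. The map $f\mapsto fr$ is an equivariant section of the map $M\to M^\omega$, $m\mapsto mj$. So $M^\omega$ is projective, and every language has a minimal transducer.

Suppose that some language had a final transducer. Then $\Omega$ would be a free algebra, and the total functions would form a free $M$-set. Since $M^\omega=Mj$ is cyclic, it would be free on a single generator $k$. Write $j=mk$ and put $k'=rm$. Then $k'k=\id_Y$. Hence $(kk')k=k$, and freeness gives $kk'=\id_X$. So $X$ and $Y$ would be isomorphic. But $Y$ has infinitely many singleton classes, and $X$ has only one.
\end{example}

The second example shows that the two finite-state statements, Theorem~\ref{thm:gcd}(ii) and Proposition~\ref{prop:lcm}, really differ.

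\begin{example}[Minimal among finite transducers only]
Let $W$ be the monoid of pairs $(\varphi,n)$, where $\varphi\colon\mathbb Z\to\mathbb N$ has finite support and $n\in\mathbb Z$, with product
\[
(\varphi,n)(\psi,n')=(\varphi+\psi(\cdot-n),\,n+n').
\]
It is cancellative, and $(\varphi,n)\preceq(\psi,n')$ holds exactly when $\varphi\le\psi$ pointwise. So $W$ is an mge monoid in which every nonempty set has a left gcd. By Theorem~\ref{thm:gcd} and Proposition~\ref{prop:lcm}, all systems~\eqref{eq:system} over $W$ have greatest solutions.

Let $M$ be the ultrapower of $W$ by a nonprincipal ultrafilter on $\mathbb N$. Being an mge monoid is a first-order property. So is the existence of greatest solutions for all systems with a given underlying graph. By {\L}o\'s's theorem and Proposition~\ref{prop:lcm}, every subsequential language over $M$ is minimizable in the finite setting.

Let $x=(0,1)$, and let $y$ be the class of the sequence $(\mathbf 1_{[0,n]},0)_n$. Consider the rational set $\{x^ky\mid k\in\mathbb N\}$. Its lower bounds are represented by the sequences $(\mathbf 1_{S_n},l_n)_n$ such that $S_n\subseteq[0,n]$ and $\min S_n$ tends to infinity along the ultrafilter. Here we put $\min S_n=n+1$ if $S_n$ is empty. Adding the point $\min S_n-1$ to $S_n$ gives a strictly greater lower bound. So (G2) fails, and by Theorem~\ref{thm:gcd} some subsequential language has no minimal transducer.
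\end{example}

\section{Conclusion}

We have replaced the sufficient conditions behind the minimization theorem of~\cite{CP} by a necessary and sufficient one, valid for all monads on sets under (M) and (S), and for finite as well as arbitrary automata. For transducers, this identifies exactly the output monoids that admit minimal transducers, and those that admit unique ones.

Some questions remain. The necessity proof uses two input letters, and we have not treated unary alphabets. For minimality among finite transducers only, the criterion holds for all monoids, but we have made it first-order only for mge monoids. Finally, as in~\cite{CP}, our results concern existence and do not provide an algorithm.

\end{document}
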